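\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\est}{\operatorname{est}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Uniform convergence of a multigrid V-cycle on arbitrary lattice domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multigrid V-cycle for the standard discretization of $-\Delta+c$ with Dirichlet conditions whose contraction number is bounded by a constant less than one that depends only on the dimension $d$. The domain may be any finite subset of $\Z^d$, and $c$ may be any nonnegative function. The method uses Galerkin coarse matrices, one Gauss--Seidel sweep, and multilinear interpolation damped by weights from a scalar recursion. All stencils have at most $3^d$ points, and the setup and each cycle have linear cost. The same weights give a computable two-sided bound for the dual norm of any residual. We show that, without the damping, convergence deteriorates polynomially in three dimensions. As a second application, we obtain a multigrid method of linear cost for lattice Laplacians in arbitrary gauge fields.
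\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The multigrid V-cycle is one of the basic solvers for discretized elliptic equations. For the Poisson problem on a polyhedron that is triangulated by the coarsest grid, it reduces the error by a factor that does not depend on the number of levels~\cite{BH83,BP93,Xu92}, at a cost proportional to the number of unknowns.

In many applications, however, the geometry is visible only on the finest grid. Perforated media, images with missing pixels and the inactive sets of obstacle problems lead to Dirichlet problems on irregular subsets of a lattice. Penalty methods and random potentials lead to reaction coefficients that change by orders of magnitude between adjacent nodes. Small holes are the typical difficulty, because a coarse grid tends either to ignore them or to exaggerate them; see, e.g.,~\cite{GT11}.

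Several remedies have been studied. Kornhuber and Yserentant~\cite{KY94} keep the coarse hat functions whose support lies in the domain; see also~\cite{Osw97}. Bounds that are independent of the number of levels then require a geometric condition on the boundary. Truncated bases~\cite{Kor94,GK09} and composite finite elements~\cite{HS97} adapt the coarse functions to the domain. For the latter, robustness with respect to the geometry is analyzed in one dimension in~\cite{FS01}. The auxiliary space method of~\cite{GWX16} treats unstructured grids and is optimal up to logarithms. Robustness in the reaction coefficient is known if it has bounded contrast~\cite{OR00}, and has been studied for coefficients that are piecewise constant on the coarse grid~\cite{KXZ16}.

To the best of our knowledge, the following question has remained open. \emph{Is there a V-cycle with fixed stencils and a point smoother that converges uniformly for all domains and all nonnegative reaction coefficients?}

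\noindent\textbf{Contributions.}
We answer this question affirmatively in every dimension $d\ge2$. Let $\Omega\subset\Z^d$ be a set of $N$ points, and let $A$ be the $(2d+1)$-point Dirichlet Laplacian on $\Omega$ plus a diagonal matrix $c\ge0$. Denote multilinear interpolation by $P_\ell$ and full weighting by $R_\ell$. Starting from $m_0=c$, we compute
\begin{align*}
  \kappa_\ell=\frac{m_\ell}{1+m_\ell},\qquad m_{\ell+1}=4R_\ell\kappa_\ell ,
\end{align*}
with $\kappa_\ell=1$ at nodes that carry no unknown, and we replace $P_\ell$ by $(1-\kappa_\ell)P_\ell$. Everything else is the usual Galerkin V-cycle with one Gauss--Seidel sweep before and after the coarse correction. Our main result, Theorem~\ref{thm:vcycle}, states that its error propagation operator satisfies, in the energy norm,
\begin{align*}
  \|E\|_a\le\vartheta<1,\qquad\text{with $\vartheta$ depending only on $d$.}
\end{align*}
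The setup and each cycle take $O(N)$ operations. The damping cannot be omitted. On perforated cubes of side $n$ in three dimensions, the restricted basis of~\cite{KY94} and the truncated basis of~\cite{Kor94} have contraction numbers of at least $1-Cn^{-2/5}\log n$ (Theorem~\ref{thm:failure}).

The analysis splits the dual norm of a residual into a weighted local norm and a dual norm on a coarser space. Splittings of this kind are used in negative-norm least squares methods~\cite{BLP97} and in a posteriori error estimation~\cite{FR25}. Here the splitting must be iterated over all levels without accumulating constants, and the holes must be passed from each level to the next. An exact identity does this (Theorem~\ref{thm:identity}). It leaves one remainder, caused by mass lumping, which we control by a Carleson estimate and a Hardy inequality that hold on every domain.

Let us compare with solvers that do not use the geometry. Operator-dependent interpolation goes back to~\cite{ABDP81}. The V-cycle bound for smoothed aggregation in~\cite{VBM01} depends on the number of levels, and the bases of~\cite{Owh17} are localized to patches of logarithmic size. Combinatorial preconditioners solve diagonally dominant systems in nearly linear time~\cite{ST14}, and planar ones in linear time~\cite{KM07}. Approximate inverses of linear size exist and can be computed in polynomial time~\cite{KLP16}. None of these results gives a uniform bound for a V-cycle with fixed stencils.

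The one-level form of our identity also applies to Laplacians in gauge fields, for which multigrid has long been investigated numerically~\cite{Bra92,Kal94,Sok93}. With a polynomially accelerated cycle, we obtain a deterministic solver of cost $O(N)$ for every gauge field and every nonnegative potential (Theorem~\ref{thm:gauge}). The solver of~\cite{KLP16}, which covers general graphs, needs $O(N\log^{2+o(1)}N)$ work on these problems.

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:framework} defines the method and proves the basic identity. Section~\ref{sec:aux} collects auxiliary estimates. Section~\ref{sec:main} contains the stable decomposition, the bound for the dual norm and the convergence theorem. Section~\ref{sec:examples} treats undamped interpolation and gauge fields, and Section~\ref{sec:conclusions} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
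\section{A multilevel framework with damped interpolation}\label{sec:framework}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $d\ge2$, let $\Omega\subset\Z^d$ have $N<\infty$ points, and let $c\colon\Omega\to[0,\infty)$. We denote by $V$ the space of real functions on $\Z^d$ that vanish outside $\Omega$, and by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm of $\ell^2(\Z^d)$. With $\partial_iu(y)=u(y+e_i)-u(y)$, set
\begin{align*}
  a(u,v)=(\nabla u,\nabla v)+(cu,v),\qquad \|u\|_a^2=a(u,u),\qquad u,v\in V.
\end{align*}
The matrix of this form is $A$. The mesh size has been scaled to one. Throughout, the constants hidden in $\lesssim$, $\gtrsim$ and $\eqsim$ depend only on $d$.

For $\ell\ge0$, let $h_\ell=2^\ell$ and $\Lambda_\ell=h_\ell\Z^d$. We write $h$ for $h_\ell$ when the level is clear. For $z\in\Lambda_\ell$, define a hat function on $\Z^d$ and a cube by
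\begin{align*}
  \psi_{\ell,z}(y)=\prod_{i=1}^d\Big(1-\frac{|y_i-z_i|}{h_\ell}\Big)_+,\qquad
  Q_{\ell,z}=\{y\in\Z^d:\ |y-z|_\infty\le h_\ell\}.
\end{align*}
For $z,z'\in\Lambda_\ell$ we write $z\sim z'$ if $|z-z'|_\infty\le h_\ell$; this includes $z=z'$. For $x\in\Lambda_\ell$ and $z\in\Lambda_{\ell+1}$, let $p_\ell(x,z)=\psi_{\ell+1,z}(x)$, and call $z$ a \emph{parent} of $x$ if $p_\ell(x,z)>0$. Multilinear interpolation and full weighting are
\begin{align*}
  (P_\ell v)(x)=\sum_{z\in\Lambda_{\ell+1}}p_\ell(x,z)v(z),\qquad R_\ell=2^{-d}P_\ell^\top .
\end{align*}
Both have nonnegative entries and preserve constants, and $P_\ell$ reproduces affine functions. The nonzero entries of $R_\ell$ are at least $4^{-d}$. We also use $I_\ell v=\sum_zv(z)\psi_{\ell,z}=P_0\cdots P_{\ell-1}v$.

A node $z\in\Lambda_\ell$, $\ell\ge1$, is \emph{dense} if $\Omega$ contains at least the fraction $1/(6d+2)$ of the points of $Q_{\ell,z}$. Let $\Omega_0=\Omega$. For $\ell\ge1$, let $\Omega_\ell\subset\Lambda_\ell$ be any finite sets that contain all dense nodes and are empty for $\ell>L$, for some $L$. They carry the coarse unknowns. Set $m_0=c$ and
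\begin{align}\label{eq:recursion}
  \kappa_\ell(x)=\begin{cases}\dfrac{m_\ell(x)}{1+m_\ell(x)}&x\in\Omega_\ell,\\[2mm] 1&x\in\Lambda_\ell\setminus\Omega_\ell,\end{cases}
  \qquad m_{\ell+1}=4R_\ell\kappa_\ell .
\end{align}
Note that $m_\ell\le4$ for $\ell\ge1$. Let $D_\ell$ denote multiplication by $1-\kappa_\ell$. The basis functions are $\varphi_{0,z}=\delta_z$ for $z\in\Omega$, and
\begin{align*}
  \varphi_{\ell+1,z}=\sum_{x\in\Omega_\ell}(1-\kappa_\ell(x))\,p_\ell(x,z)\,\varphi_{\ell,x},\qquad z\in\Omega_{\ell+1}.
\end{align*}
They belong to $V$ and satisfy $0\le\varphi_{\ell,z}\le\psi_{\ell,z}$. We write $\Phi_\ell v=\sum_{z\in\Omega_\ell}v(z)\varphi_{\ell,z}$.

A sequence of functions $u_\ell\colon\Lambda_\ell\to\R$, $\ell\ge0$, is \emph{admissible} if each $u_\ell$ vanishes outside $\Omega_\ell$. Its undamped and damped details are
\begin{align*}
  \xi_\ell=u_\ell-P_\ell u_{\ell+1},\qquad \eta_\ell=u_\ell-D_\ell P_\ell u_{\ell+1}.
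\end{align*}
The function $\eta_\ell$ vanishes outside $\Omega_\ell$, and telescoping gives
\begin{align}\label{eq:telescope}
  u_0=\sum_{\ell\ge0}I_\ell\xi_\ell,\qquad \Phi_\ell u_\ell=\sum_{k\ge\ell}\Phi_k\eta_k .
\end{align}
We measure these functions by
\begin{align*}
  \|\xi\|_\ell^2=h_\ell^{d-2}\sum_{x\in\Lambda_\ell}\xi(x)^2,\qquad
  \tn{\eta}_\ell^2=h_\ell^{d-2}\sum_{x\in\Omega_\ell}(1+m_\ell(x))\,\eta(x)^2 .
\end{align*}
Finally, we introduce the potential energy on level $\ell$ and the lumping error,
\begin{align*}
  \mu_\ell=h_\ell^{d-2}\sum_{x\in\Omega_\ell}m_\ell(x)u_\ell(x)^2,\qquad
  \nu_\ell=h_\ell^{d-2}\sum_{x\in\Lambda_\ell}\kappa_\ell(x)\big[P_\ell(u_{\ell+1}^2)-(P_\ell u_{\ell+1})^2\big](x).
\end{align*}
The bracket is a variance, so $\nu_\ell\ge0$. All later estimates rest on the next identity.

\begin{theorem}\label{thm:identity}
For every admissible sequence and every $\ell\ge0$,
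\begin{align}\label{eq:onelevel}
  \tn{\eta_\ell}_\ell^2=\|\xi_\ell\|_\ell^2+\mu_\ell-\mu_{\ell+1}+\nu_\ell .
\end{align}
In particular,
\begin{align}\label{eq:identity}
  \sum_{\ell\ge0}\tn{\eta_\ell}_\ell^2=(cu_0,u_0)+\sum_{\ell\ge0}\big(\|\xi_\ell\|_\ell^2+\nu_\ell\big).
\end{align}
\end{theorem}
\begin{proof}
Let $M$ be a Hermitian positive semidefinite matrix and $D=(I+M)^{-1}$. Expanding both sides shows that, for all vectors $s$ and $t$,
\begin{align}\label{eq:square}
  \langle D^{-1}(s-Dt),s-Dt\rangle+\langle(I-D)t,t\rangle=|s-t|^2+\langle Ms,s\rangle .
\end{align}
At $x\in\Omega_\ell$, we use this with the numbers $M=m_\ell(x)$, $s=u_\ell(x)$ and $t=(P_\ell u_{\ell+1})(x)$. At $x\notin\Omega_\ell$, we have $\kappa_\ell(P_\ell u_{\ell+1})^2=\xi_\ell^2$. Summation over $x$ gives
\begin{align*}
  \tn{\eta_\ell}_\ell^2+h_\ell^{d-2}\sum_x\kappa_\ell(P_\ell u_{\ell+1})^2=\|\xi_\ell\|_\ell^2+\mu_\ell .
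\end{align*}
By~\eqref{eq:recursion}, every finitely supported $w$ on $\Lambda_{\ell+1}$ satisfies
\begin{align}\label{eq:mass}
  h_\ell^{d-2}\sum_{x\in\Lambda_\ell}\kappa_\ell\,P_\ell w=h_{\ell+1}^{d-2}\sum_{z\in\Lambda_{\ell+1}}m_{\ell+1}w .
\end{align}
With $w=u_{\ell+1}^2$, this yields $h_\ell^{d-2}\sum_x\kappa_\ell(P_\ell u_{\ell+1})^2=\mu_{\ell+1}-\nu_\ell$ and hence~\eqref{eq:onelevel}. Summing over $\ell$ proves~\eqref{eq:identity}.
\end{proof}

\begin{remark}
On a tree, the map $m\mapsto m/(1+m)$ followed by a sum over children is the series--parallel law for effective conductances~\cite{LP16}. It is also the upward sweep of the multiscale Kalman smoother~\cite{CWB94}. There each node has one parent, and no lumping error occurs. Multilinear interpolation is needed to reproduce affine functions, and the terms $\nu_\ell$ are its price.
\end{remark}

\subsection{The V-cycle and its cost}\label{sec:cost}
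Let $A_\ell=(a(\varphi_{\ell,z},\varphi_{\ell,z'}))_{z,z'\in\Omega_\ell}$. Then $A_0=A$ and $A_{\ell+1}=(D_\ell P_\ell)^\top A_\ell(D_\ell P_\ell)$, with rows and columns restricted to the sets $\Omega_\ell$ and $\Omega_{\ell+1}$. The support of $\psi_{\ell,z}$ is $\{|y-z|_\infty\le h_\ell-1\}$. Hence the entries of $A_\ell$ vanish unless $z\sim z'$, and each row has at most $3^d$ nonzero entries.

On level $\ell$, the V-cycle performs one Gauss--Seidel sweep for $A_\ell$ in an arbitrary fixed order. If $\ell<L$, it restricts the residual by $(D_\ell P_\ell)^\top$, calls itself once on level $\ell+1$ with initial guess zero, and adds the correction prolongated by $D_\ell P_\ell$. It ends with one sweep in the reverse order. Nodes with $\varphi_{\ell,z}=0$ are skipped.

List the nonzero basis functions as $\varphi_1,\dots,\varphi_J$, by increasing level and in the order of the sweep. Let $\Pi_j$ be the $a$-orthogonal projection onto the span of $\varphi_j$. Each Gauss--Seidel step is an exact line search along one $\varphi_j$. Therefore, as in~\cite{Gri94,Xu92}, the error propagation operator is
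\begin{align}\label{eq:E}
  E=S^*S,\qquad S=(I-\Pi_J)\cdots(I-\Pi_1),
\end{align}
where the adjoint is taken with respect to $a$.

Computing the weights, computing the matrices $A_\ell$ and running one cycle each take $O(\sum_\ell\#\Omega_\ell)$ arithmetic operations. Every point lies in at most $3^d$ cubes $Q_{\ell,z}$ of a given level, so there are $\lesssim2^{-d\ell}N$ dense nodes on level $\ell$. If $\Omega_\ell$ consists of these nodes, the cost is $O(N)$ for every $\Omega$, and $L\lesssim1+\log N$.

If $\Omega$ is connected, one may instead take, up to the same level $L$, all nodes whose cube meets $\Omega$. There are $\lesssim1+2^{-\ell}N$ of them, so the cost is again $O(N)$. For $\ell\ge2$ they are just the parents of the nodes in $\Omega_{\ell-1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and auxiliary results}\label{sec:aux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
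\subsection{Sums of hat functions}
The first estimate is the classical upper bound for the BPX preconditioner~\cite{BPX90,Xu92} on the whole lattice. We include the short proof.

\begin{lemma}\label{lem:synthesis}
For finitely many finitely supported functions $\xi_\ell\colon\Lambda_\ell\to\R$,
\begin{align*}
  \Big\|\nabla\sum_\ell I_\ell\xi_\ell\Big\|^2\lesssim\sum_\ell\|\xi_\ell\|_\ell^2 .
\end{align*}
\end{lemma}
\begin{proof}
Let $k\le\ell$. The second difference $\partial_i^\top\partial_iI_\ell\xi_\ell$ vanishes off the hyperplanes $y_i\in h_\ell\Z$. On them, it is bounded by $Ch_\ell^{-1}$ times the nearby values of $|\xi_\ell|$. Its $\ell^2$ norm is therefore $\lesssim h_\ell^{-1/2}\|\xi_\ell\|_\ell$. The $\ell^2$ norm of $I_k\xi_k$ on the same hyperplanes is $\lesssim h_k^{1/2}\|\xi_k\|_k$. Hence
\begin{align*}
  |(\nabla I_k\xi_k,\nabla I_\ell\xi_\ell)|\lesssim2^{-(\ell-k)/2}\|\xi_k\|_k\|\xi_\ell\|_\ell ,
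\end{align*}
and summation over $k$ and $\ell$ gives the claim.
\end{proof}

\subsection{Local affine approximations}\label{sec:affine}
Let $u\in V$ and $\ell\ge1$. For $z\in\Omega_\ell$, let $q_{\ell,z}$ be the best affine approximation of $u$ in $\ell^2(Q_{\ell,z})$. For $z\in\Lambda_\ell\setminus\Omega_\ell$, let $q_{\ell,z}=0$. Define
\begin{align}\label{eq:sequence}
  u_0=u,\qquad u_\ell(z)=q_{\ell,z}(z)\quad(\ell\ge1).
\end{align}
This sequence is admissible. We use the scaled values, slopes and errors
\begin{align*}
  v_\ell(z)=h_\ell^{d/2-1}u_\ell(z),\qquad g_\ell(z)=h_\ell^{d/2}\nabla q_{\ell,z}\in\R^d,\qquad
  \eps_\ell(z)=h_\ell^{-1}\|u-q_{\ell,z}\|_{\ell^2(Q_{\ell,z})}.
\end{align*}
The next lemma is a lattice version of Dorronsoro's estimate~\cite{Dor85}.

\begin{lemma}\label{lem:affine}
For all $u\in V$, we have $\sum_{\ell\ge1}\sum_{z\in\Lambda_\ell}\eps_\ell(z)^2\lesssim\|\nabla u\|^2$.
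\end{lemma}
\begin{proof}
Let $Q=Q_{\ell,z}$ and let $q$ be affine. The mean of $q^2$ over $Q$ equals $q(z)^2+\frac{h(h+1)}3|\nabla q|^2$, so $\max_Qq^2$ is at most $3d+1$ times this mean. If $z\notin\Omega_\ell$, then $z$ is not dense, and $\|q\|_{\ell^2(Q\cap\Omega)}^2\le\frac12\|q\|_{\ell^2(Q)}^2$. Since $u$ vanishes on $Q\setminus\Omega$, it follows that $\|q\|_{\ell^2(Q)}\le\sqrt2\,\|u-q\|_{\ell^2(Q)}$. Thus, for every $z$,
\begin{align*}
  h\,\eps_\ell(z)\le(1+\sqrt2)\min_{q\text{ affine}}\|u-q\|_{\ell^2(Q_{\ell,z})}.
\end{align*}

For $w\in\ell^2(\Z^d)$, consider the seminorm given by $[w]_\ell^2=\sum_z\min_q\|w-q\|_{\ell^2(Q_{\ell,z})}^2$. The cubes have bounded overlap, so $[w]_\ell\lesssim\|w\|$. The discrete Poincar\'e inequality on boxes, applied to each $\partial_iw$ and then to $w-q$, gives $[w]_\ell\lesssim h^2\|\nabla\nabla w\|$. We apply the first bound to the part of $u$ with frequencies $|\theta|>1/h$ and the second to the rest. This gives
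\begin{align*}
  [u]_\ell^2\lesssim\int_{[-\pi,\pi]^d}\min\{1,h_\ell|\theta|\}^4\,|\widehat u(\theta)|^2\,d\theta .
\end{align*}
The claim follows from $\sum_\ell h_\ell^{-2}\min\{1,h_\ell|\theta|\}^4\lesssim|\theta|^2$.
\end{proof}

Let $q$ be affine, let $Q$ be a lattice cube of side $h$, and let $y$ have distance $\lesssim h$ from $Q$. Then $h^{d/2-1}|q(y)|+h^{d/2}|\nabla q|\lesssim h^{-1}\|q\|_{\ell^2(Q)}$. If $x\sim x'$, then $Q_{\ell,x}\cap Q_{\ell,x'}$ contains such a cube. Taking $q=q_{\ell,x}-q_{\ell,x'}$, we obtain for $\ell\ge1$ and $x\sim x'$
\begin{align}\label{eq:neighbor}
  |g_\ell(x')-g_\ell(x)|+\Big|v_\ell(x')-v_\ell(x)-g_\ell(x)\cdot\frac{x'-x}{h_\ell}\Big|\lesssim\eps_\ell(x)+\eps_\ell(x').
\end{align}
If $z$ is a parent of $x\in\Lambda_\ell$, then $Q_{\ell,x}\subset Q_{\ell+1,z}$. In the same way, for $\ell\ge1$,
\begin{align}\label{eq:parent}
  |g_{\ell+1}(z)-2^{d/2}g_\ell(x)|+h_\ell^{d/2-1}|u_{\ell+1}(z)-q_{\ell,x}(z)|\lesssim\eps_\ell(x)+\eps_{\ell+1}(z).
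\end{align}

\subsection{A Carleson estimate for the weights}
Set
\begin{align*}
  \sigma_\ell=\min\{\kappa_\ell,\tfrac12\},\qquad \alpha_{\ell+1}=\sigma_{\ell+1}-R_\ell\sigma_\ell\qquad(\ell\ge0).
\end{align*}
The increments $\alpha_\ell$ control both the small weights and the interface between small and large weights.

\begin{lemma}\label{lem:alpha}
For $\ell\ge0$, the following statements hold.
\begin{enumerate}
\item[(i)] We have $0\le\alpha_{\ell+1}\le\frac12$, and $\alpha_{\ell+1}\ge\frac12\kappa_{\ell+1}$ wherever $\kappa_{\ell+1}<\frac12$.
\item[(ii)] If $x\in\Lambda_\ell$, $x'=x+h_\ell e_i$ and $\kappa_\ell(x)\ge\frac14>\kappa_\ell(x')$, then $x$ has a parent $z$ with $\alpha_{\ell+1}(z)\ge4^{-d-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in\Lambda_{\ell+1}$ and $t=(R_\ell\kappa_\ell)(z)$. By~\eqref{eq:recursion}, $\kappa_{\ell+1}(z)\ge4t/(1+4t)$. If $\kappa_{\ell+1}(z)<\frac12$, then $4t<1$ and $\kappa_{\ell+1}(z)\ge2t$, so that
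\begin{align*}
  \alpha_{\ell+1}(z)\ge\kappa_{\ell+1}(z)-t\ge\tfrac12\kappa_{\ell+1}(z)\ge t .
\end{align*}
Otherwise, $\alpha_{\ell+1}(z)=R_\ell(\frac12-\sigma_\ell)(z)\ge0$. This proves (i).

In (ii), the nodes $x$ and $x'$ have a common parent $z$. In the first of the two cases above, $t\ge4^{-d}\kappa_\ell(x)\ge4^{-d-1}$. In the second, $\alpha_{\ell+1}(z)\ge4^{-d}(\frac12-\sigma_\ell(x'))\ge4^{-d-1}$.
\end{proof}

The proof of the next lemma is the Bellman function argument for the Carleson embedding theorem; cf.~\cite{NTV01}.

\begin{lemma}\label{lem:carleson}
For all $u\in V$, we have $\sum_{\ell\ge1}\sum_{z\in\Lambda_\ell}\alpha_\ell(z)|g_\ell(z)|^2\lesssim\|\nabla u\|^2$.
\end{lemma}
\begin{proof}
Fix $i$. Let $f_0=\partial_iu$, $f_{\ell+1}=R_\ell f_\ell$ and $F_\ell=h_\ell^d\sum_zf_\ell^2/(1+\sigma_\ell)$. The Cauchy--Schwarz inequality and $\sigma_\ell\le\frac12$ give
\begin{align*}
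  \frac{f_{\ell+1}^2}{1+R_\ell\sigma_\ell}\le R_\ell\Big(\frac{f_\ell^2}{1+\sigma_\ell}\Big),\qquad
  \frac1{1+R_\ell\sigma_\ell}-\frac1{1+\sigma_{\ell+1}}\ge\frac49\,\alpha_{\ell+1}.
\end{align*}
Since $h_{\ell+1}^d\sum_zR_\ell w=h_\ell^d\sum_xw$, we get $\frac49h_{\ell+1}^d\sum_z\alpha_{\ell+1}f_{\ell+1}^2\le F_\ell-F_{\ell+1}$. Therefore,
\begin{align*}
  \sum_{\ell\ge1}h_\ell^d\sum_z\alpha_\ell f_\ell^2\le\tfrac94\|\partial_iu\|^2 .
\end{align*}
We have $f_\ell(z)=h^{-d}(\partial_iu,\psi_{\ell,z})$ and $\sum_y\psi_{\ell,z}(y)=h^d$. Hence the $i$-th component of $g_\ell(z)$ satisfies
\begin{align*}
  |h^{d/2}f_\ell(z)-g_{\ell,i}(z)|=h^{-d/2}\,|(u-q_{\ell,z},\partial_i^\top\psi_{\ell,z})|\lesssim\eps_\ell(z),
\end{align*}
because $\partial_i^\top\psi_{\ell,z}$ is supported in $Q_{\ell,z}$ and bounded by $1/h$. Lemma~\ref{lem:affine} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
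\section{The Dirichlet problem on an arbitrary domain}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We first show that the damped basis functions give a stable decomposition of $V$ (Section~\ref{sec:stable}). We then compare the Galerkin matrices with those of the free lattice (Section~\ref{sec:galerkin}), and combine both results in Section~\ref{sec:convergence}.

\subsection{Stable decomposition and dual norm}\label{sec:stable}
For the sequence~\eqref{eq:sequence}, define the finite sums
\begin{align*}
  G=\sum_{\ell\ge1}\sum_{x\in\Lambda_\ell}\kappa_\ell(x)|g_\ell(x)|^2,\qquad
  H=\sum_{\ell\ge1}\sum_{x\in\Lambda_\ell}\kappa_\ell(x)^2v_\ell(x)^2 .
\end{align*}

\begin{theorem}\label{thm:stable}
Every admissible sequence satisfies
\begin{align}\label{eq:lower}
  \|u_0\|_a^2\lesssim\sum_{\ell\ge0}\tn{\eta_\ell}_\ell^2 .
\end{align}
For every $u\in V$, the sequence~\eqref{eq:sequence} satisfies
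\begin{align}\label{eq:upper}
  \sum_{\ell\ge0}\tn{\eta_\ell}_\ell^2+G+H\lesssim\|u\|_a^2 .
\end{align}
\end{theorem}
\begin{proof}
Estimate~\eqref{eq:lower} follows from~\eqref{eq:telescope}, Lemma~\ref{lem:synthesis} and~\eqref{eq:identity}, since $\nu_\ell\ge0$. We prove~\eqref{eq:upper} in three steps.

\emph{Step 1: reduction to $G$.} A variance is at most the mean square distance to any number. Together with $\kappa_\ell\le1$, this gives
\begin{align}\label{eq:variance}
  \nu_\ell\le h_\ell^{d-2}\sum_{x,z}\kappa_\ell(x)p_\ell(x,z)\big(u_{\ell+1}(z)-u_\ell(x)\big)^2 .
\end{align}
For $\ell=0$ and a parent $z$ of $x$, we have $|u_1(z)-u(x)|\le2\eps_1(z)+|u(z)-u(x)|$, and $x$ is joined to $z$ by at most $d$ edges. By Lemma~\ref{lem:affine}, $\|\xi_0\|_0^2+\nu_0\lesssim\|\nabla u\|^2$.

Let $\ell\ge1$. Since $P_\ell$ reproduces affine functions,
\begin{align*}
  \xi_\ell(x)=\sum_zp_\ell(x,z)\big(q_{\ell,x}(z)-u_{\ell+1}(z)\big).
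\end{align*}
Hence~\eqref{eq:parent} and Lemma~\ref{lem:affine} show that $\sum_\ell\|\xi_\ell\|_\ell^2\lesssim\|\nabla u\|^2$. Estimate~\eqref{eq:parent} also gives
\begin{align*}
  h_\ell^{d/2-1}|u_{\ell+1}(z)-u_\ell(x)|\lesssim|g_\ell(x)|+\eps_\ell(x)+\eps_{\ell+1}(z)
\end{align*}
for each parent $z$ of $x$. By~\eqref{eq:variance}, $\sum_\ell\nu_\ell\lesssim\|\nabla u\|^2+G$.

We insert these bounds in~\eqref{eq:identity}. Since $\eta_\ell-\xi_\ell=\kappa_\ell P_\ell u_{\ell+1}$, we also have $\kappa_\ell u_\ell=\eta_\ell-(1-\kappa_\ell)\xi_\ell$, which bounds $H$ by the details. Altogether,
\begin{align}\label{eq:step1}
  \sum_{\ell\ge0}\tn{\eta_\ell}_\ell^2+H\le C_1\big(\|u\|_a^2+G\big),
\end{align}
where $C_1$ depends only on $d$.

\emph{Step 2: a bound for $G$.} By Lemmas~\ref{lem:alpha}(i) and~\ref{lem:carleson}, the nodes with $\kappa_\ell(x)<\frac14$ contribute $\lesssim\|\nabla u\|^2$ to $G$.

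Now let $\kappa_\ell(x)\ge\frac14$ with $\ell\ge1$. Fix an integer $n\ge1$ and a direction $i$, and put
\begin{align*}
  x_j=x+jh_\ell e_i\quad(0\le j\le n),\qquad \omega=\sum_{j=0}^n\eps_\ell(x_j).
\end{align*}
Summing~\eqref{eq:neighbor} along this segment yields
\begin{align}\label{eq:segment}
  |g_\ell(x_j)-g_\ell(x)|\lesssim\omega,\qquad |v_\ell(x_n)-v_\ell(x)-n\,g_{\ell,i}(x)|\lesssim n\,\omega ,
\end{align}
with constants independent of $n$. If $\kappa_\ell(x_n)\ge\frac14$, the second bound implies
\begin{align*}
  g_{\ell,i}(x)^2\lesssim n^{-2}\big(\kappa_\ell(x)^2v_\ell(x)^2+\kappa_\ell(x_n)^2v_\ell(x_n)^2\big)+\omega^2 .
\end{align*}
Otherwise, $\kappa_\ell(x_j)\ge\frac14>\kappa_\ell(x_{j+1})$ for some $j<n$. By Lemma~\ref{lem:alpha}(ii), $x_j$ has a parent $z$ with $\alpha_{\ell+1}(z)\gtrsim1$. The first bound in~\eqref{eq:segment} and~\eqref{eq:parent} then give
\begin{align*}
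  g_{\ell,i}(x)^2\lesssim\alpha_{\ell+1}(z)|g_{\ell+1}(z)|^2+\eps_{\ell+1}(z)^2+\omega^2 .
\end{align*}

We sum over $\ell$, $x$ and $i$. Each node occurs at most $2d$ times as an endpoint of a segment, and $\lesssim n$ times on a segment or as the parent $z$. Lemmas~\ref{lem:affine} and~\ref{lem:carleson} therefore give
\begin{align}\label{eq:step2}
  G\le C_2\,n^{-2}H+C_2\,n^2\|\nabla u\|^2 ,
\end{align}
where $C_2$ depends only on $d$.

\emph{Step 3: absorption.} Choose the least $n$ with $n^2\ge2C_1C_2$. Inserting~\eqref{eq:step1} into~\eqref{eq:step2} shows that $G\lesssim\|u\|_a^2$. Then~\eqref{eq:step1} yields~\eqref{eq:upper}.
\end{proof}

\begin{remark}
The bound $H\lesssim\|u\|_a^2$ is a Hardy inequality for local averages of $u$, with weight $\kappa_\ell^2/h_\ell^2$ on level $\ell$. It needs no assumption on $\Omega$. The weights $\kappa_\ell$ take the place of the relative capacities in Maz'ya's inequalities~\cite{Maz11}, but no capacity has to be computed.
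\end{remark}

For $r\in V$, let $r_0=r$, and let $r_{\ell+1}$ be the restriction of $P_\ell^\top D_\ell r_\ell$ to $\Omega_{\ell+1}$. Then $r_\ell(z)=(r,\varphi_{\ell,z})$. Define
\begin{align*}
  \est(r)^2=\sum_{\ell\ge0}h_\ell^{2-d}\sum_{z\in\Omega_\ell}\frac{r_\ell(z)^2}{1+m_\ell(z)} .
\end{align*}
This is a weighted local norm of $r$ plus the same expression for the restricted residual. It costs $O(\sum_\ell\#\Omega_\ell)$ operations.

\begin{corollary}\label{cor:dual}
If $Au=f$, then $\|u-w\|_a\eqsim\est(f-Aw)$ for all $w\in V$. Equivalently, the additive preconditioner with quadratic form $\est^2$ has a condition number that depends only on $d$.
\end{corollary}
\begin{proof}
Let $e=u-w$ and $r=Ae$. Decompose $e=\sum_\ell\Phi_\ell\eta_\ell$ as in~\eqref{eq:upper}. Then
\begin{align*}
  \|e\|_a^2=\sum_{\ell,z}r_\ell(z)\eta_\ell(z)\lesssim\est(r)\,\|e\|_a .
\end{align*}
Conversely, put $\eta_\ell=h_\ell^{2-d}r_\ell/(1+m_\ell)$ on $\Omega_\ell$. These are the damped details of the admissible sequence defined by $u_\ell=\eta_\ell+D_\ell P_\ell u_{\ell+1}$. We have $\sum_\ell\tn{\eta_\ell}_\ell^2=\est(r)^2=a(e,u_0)$. By~\eqref{eq:lower}, the last term is $\lesssim\|e\|_a\est(r)$.
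\end{proof}

\subsection{The Galerkin matrices}\label{sec:galerkin}
Let $s_\ell(z,z')=(\nabla\psi_{\ell,z},\nabla\psi_{\ell,z'})$ be the stencil of the free lattice. It vanishes unless $z\sim z'$, and it satisfies
\begin{align}\label{eq:stencil}
  |s_\ell(z,z')|\lesssim h_\ell^{d-2}\lesssim s_\ell(z,z),\qquad
  \sum_{z'\in\Lambda_\ell}s_\ell(z,z')q(z')=(\nabla\psi_{\ell,z},\nabla q)=0
\end{align}
for affine $q$. The next lemma shows that $A_\ell$ differs from this stencil by $O(\kappa_\ell)$. An energy estimate alone would only give $O(\kappa_\ell^{1/2})$, which is not enough.

\begin{lemma}\label{lem:galerkin}
For $\ell\ge1$ and $z,z'\in\Omega_\ell$,
\begin{align*}
  |a(\varphi_{\ell,z},\varphi_{\ell,z'})-s_\ell(z,z')|\lesssim h_\ell^{d-2}\big(\kappa_\ell(z)+\kappa_\ell(z')\big).
\end{align*}
In particular, $\|\varphi_{\ell,z}\|_a^2\lesssim h_\ell^{d-2}(1+m_\ell(z))$ for all $\ell\ge0$ and $z\in\Omega_\ell$.
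\end{lemma}
\begin{proof}
Consider the admissible sequence with $u_\ell=\delta_z$, $u_k=0$ for $k>\ell$, and $u_k=D_kP_ku_{k+1}$ for $k<\ell$. Then $u_0=\varphi_{\ell,z}$. For $k<\ell$, we have $\eta_k=0$ and $\xi_k=-\kappa_kP_ku_{k+1}\le0$. By~\eqref{eq:telescope},
\begin{align*}
  \chi_z:=\varphi_{\ell,z}-\psi_{\ell,z}=\sum_{k<\ell}I_k\xi_k .
\end{align*}
Summing~\eqref{eq:onelevel} over $k<\ell$ gives $\mu_0+\sum_{k<\ell}\|\xi_k\|_k^2\le\mu_\ell$. With Lemma~\ref{lem:synthesis}, we obtain
\begin{align}\label{eq:chi2}
  \|\nabla\chi_z\|^2+(c\varphi_{\ell,z},\varphi_{\ell,z})\lesssim h_\ell^{d-2}m_\ell(z).
\end{align}

Next, let $T_k=h_k^{d-2}\sum_x|\xi_k(x)|$ for $k<\ell$. By~\eqref{eq:mass},
\begin{align*}
  T_k=h_{k+1}^{d-2}\sum_{y\in\Omega_{k+1}}m_{k+1}(y)u_{k+1}(y).
\end{align*}
If $k+1<\ell$, then $m_{k+1}u_{k+1}=\kappa_{k+1}P_{k+1}u_{k+2}=|\xi_{k+1}|$ on $\Omega_{k+1}$, so $T_k\le T_{k+1}$. Therefore $T_k\le T_{\ell-1}=h_\ell^{d-2}m_\ell(z)$. Since $\|\nabla\psi_{k,x}\|_{\ell^1}\lesssim h_k^{d-1}$, it follows that
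\begin{align}\label{eq:chi1}
  \|\nabla\chi_z\|_{\ell^1}\lesssim\sum_{k<\ell}h_kT_k\le h_\ell^{d-1}m_\ell(z).
\end{align}

The difference to be estimated equals
\begin{align*}
  (\nabla\chi_z,\nabla\psi_{\ell,z'})+(\nabla\psi_{\ell,z},\nabla\chi_{z'})+(\nabla\chi_z,\nabla\chi_{z'})+(c\varphi_{\ell,z},\varphi_{\ell,z'}).
\end{align*}
We bound the first two terms by~\eqref{eq:chi1} and $|\partial_i\psi_{\ell,z}|\le1/h_\ell$, and the last two by~\eqref{eq:chi2}. The first claim follows since $m_\ell\le4$ implies $m_\ell\le5\kappa_\ell$. The second follows from~\eqref{eq:stencil} if $\ell\ge1$, and from $\|\delta_z\|_a^2=2d+c(z)$ if $\ell=0$.
\end{proof}

\begin{lemma}\label{lem:residual}
Let $u\in V$, and let $(u_\ell)$ be the sequence~\eqref{eq:sequence}. For $z\in\Omega_\ell$ with $\varphi_{\ell,z}\ne0$, set $\rho_\ell(z)=|a(\varphi_{\ell,z},\Phi_\ell u_\ell)|/\|\varphi_{\ell,z}\|_a$. Then
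\begin{align*}
  \sum_{\ell\ge0}\sum_z\rho_\ell(z)^2\lesssim\|u\|_a^2 .
\end{align*}
\end{lemma}
\begin{proof}
Since $A\le2\operatorname{diag}(A)$, level $0$ contributes at most $2\|u\|_a^2$. For $\ell\ge1$, put
\begin{align*}
  \beta_\ell(z)=\kappa_\ell(z)|g_\ell(z)|+\sum_{z'\sim z}\big(\kappa_\ell(z')|v_\ell(z')|+\eps_\ell(z')\big).
\end{align*}
Theorem~\ref{thm:stable} and Lemma~\ref{lem:affine} give $\sum_{\ell,z}\beta_\ell(z)^2\lesssim\|u\|_a^2$. It remains to show that $\rho_\ell(z)\lesssim\beta_\ell(z)$. By~\eqref{eq:neighbor},
\begin{align}\label{eq:beta}
  \kappa_\ell(z)|v_\ell(z')|\lesssim\beta_\ell(z)\qquad\text{for }z'\sim z .
\end{align}
Recall that $u_\ell$ vanishes outside $\Omega_\ell$. Using Lemma~\ref{lem:galerkin} and~\eqref{eq:stencil}, and then~\eqref{eq:neighbor} and~\eqref{eq:beta}, we find
\begin{align*}
  |a(\varphi_{\ell,z},\Phi_\ell u_\ell)|
  &\lesssim\Big|\sum_{z'\sim z}s_\ell(z,z')\big(u_\ell(z')-q_{\ell,z}(z')\big)\Big|
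  +h^{d-2}\sum_{z'\sim z}\big(\kappa_\ell(z)+\kappa_\ell(z')\big)|u_\ell(z')|\\
  &\lesssim h^{d/2-1}\beta_\ell(z).
\end{align*}

By Lemma~\ref{lem:galerkin} and~\eqref{eq:stencil}, there is $\kappa_*>0$, depending only on $d$, such that $\|\varphi_{\ell,z}\|_a\gtrsim h^{d/2-1}$ whenever $\kappa_\ell(z)\le\kappa_*$. For such $z$ the claim follows. If $\kappa_\ell(z)>\kappa_*$, the Cauchy--Schwarz inequality, Lemma~\ref{lem:galerkin} and~\eqref{eq:beta} give
\begin{align*}
  \rho_\ell(z)\le\sum_{z'\in\Omega_\ell,\ z'\sim z}\|\varphi_{\ell,z'}\|_a|u_\ell(z')|\lesssim\sum_{z'\sim z}|v_\ell(z')|\lesssim\kappa_*^{-1}\beta_\ell(z). &\qedhere
\end{align*}
\end{proof}

\subsection{Convergence of the V-cycle}\label{sec:convergence}
We can now prove the main result. The last step is the usual subspace correction argument~\cite{Xu92,XZ02}, with Lemma~\ref{lem:residual} in place of a strengthened Cauchy--Schwarz inequality.

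\begin{theorem}\label{thm:vcycle}
For every $d\ge2$, there is $\vartheta<1$ such that the V-cycle of Section~\ref{sec:cost} satisfies
\begin{align*}
  \|E\|_a\le\vartheta
\end{align*}
for every finite $\Omega\subset\Z^d$, every $c\ge0$, every choice of the sets $\Omega_\ell$ allowed in Section~\ref{sec:framework}, and every ordering of the Gauss--Seidel sweeps. If $\Omega_\ell$ is the set of dense nodes, then the setup and each cycle take $O(N)$ arithmetic operations.
\end{theorem}
\begin{proof}
The cost was determined in Section~\ref{sec:cost}. Let $u\in V$, $w_0=u$ and $w_j=(I-\Pi_j)w_{j-1}=w_{j-1}-t_j\varphi_j$. Then $a(w_j,\varphi_j)=0$, and
\begin{align}\label{eq:drop}
  \Delta:=\|u\|_a^2-\|Su\|_a^2=\sum_{j=1}^Jt_j^2\|\varphi_j\|_a^2 .
\end{align}
Write $u=\sum_k\gamma_k\varphi_k$, where the $\gamma_k$ are the values $\eta_\ell(z)$ for the sequence~\eqref{eq:sequence}. Since $u-w_k=\sum_{j\le k}t_j\varphi_j$,
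\begin{align*}
  \|u\|_a^2=\sum_k\gamma_k\,a(u-w_k,\varphi_k)=\sum_jt_j\,a\Big(\varphi_j,\sum_{k\ge j}\gamma_k\varphi_k\Big).
\end{align*}
Let $\varphi_j=\varphi_{\ell,z}$. By~\eqref{eq:telescope}, the function $\sum_{k\ge j}\gamma_k\varphi_k$ equals $\Phi_\ell u_\ell$ minus the terms $\eta_\ell(z')\varphi_{\ell,z'}$ with $z'$ preceding $z$ on level $\ell$. Hence
\begin{align*}
  \Big|a\Big(\varphi_j,\sum_{k\ge j}\gamma_k\varphi_k\Big)\Big|
  \le\|\varphi_j\|_a\Big(\rho_\ell(z)+\sum_{z'\in\Omega_\ell,\ z'\sim z}|\eta_\ell(z')|\,\|\varphi_{\ell,z'}\|_a\Big).
\end{align*}
By Lemmas~\ref{lem:galerkin} and~\ref{lem:residual} and by~\eqref{eq:upper}, the squares of the factors in parentheses sum to at most $C\|u\|_a^2$, where $C>1$ depends only on $d$. The Cauchy--Schwarz inequality gives $\|u\|_a^2\le C\Delta$. By~\eqref{eq:E} and~\eqref{eq:drop}, $\|E\|_a=\|S\|_a^2\le1-1/C$.
\end{proof}

\begin{remark}
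By spectral equivalence, the V-cycle is also a uniform preconditioner when the Laplacian is replaced by a diffusion operator with edge coefficients between two positive constants. The bound then depends on these constants as well, but still not on $\Omega$ or $c$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Undamped interpolation on a perforated cube}
Without damping, the coarse functions are the truncated hats $1_\Omega\psi_{\ell,z}$. They include the hats supported in $\Omega$. We show that no V-cycle with a fixed number of Gauss--Seidel sweeps on such functions converges uniformly.

Let $d=3$ and $c=0$. For $k\ge1$, put $s=4^k$, $b=s^2$ and $n=32^k=s^{5/2}$. Divide $[0,n]^3$ into cells $y+[0,b]^3$ with $y\in b\Z^3$. Let $\Omega$ be the set $\{1,\dots,n-1\}^3$ with the hole $y+\frac b2(1,1,1)+\{0,\dots,s-1\}^3$ removed from each cell.

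\begin{theorem}\label{thm:failure}
Let $E'$ be the error propagation operator of any sequence of exact line searches along functions $1_\Omega\psi_{\ell,z}$ with $h_\ell\le n$, in which each pair $(\ell,z)$ is used at most $\tau$ times. Then, with an absolute constant $C$,
\begin{align*}
  \|E'\|_a^2\ge1-C\tau\,n^{-2/5}\log n .
\end{align*}
\end{theorem}
\begin{proof}
We first show that each $\varphi=1_\Omega\psi_{\ell,z}$ satisfies $\|\varphi\|^2\lesssim b^2\|\varphi\|_a^2$. If $h_\ell\le b$, this is the Friedrichs inequality. Otherwise, $\psi_{\ell,z}$ is multilinear and nonnegative on each cell. Let $M$ be its maximum on a given cell. At least $s^2=b$ points of $\Omega$ are adjacent to the hole, and at each of them $\psi_{\ell,z}\ge4^{-3}M$. The cell thus contributes $\gtrsim bM^2$ to $\|\varphi\|_a^2$ and $\lesssim b^3M^2$ to $\|\varphi\|^2$.

Next, consider the product of $\prod_i\sin(\pi y_i/n)$ and $\min\{1,\operatorname{dist}(y,\text{holes})/s\}$ on $[0,n]^3$. Its energy is $\lesssim n+(n/b)^3s$, and its squared norm is $\gtrsim n^3$. Hence the smallest eigenvalue of $A$ satisfies $\lambda\lesssim s^{-5}$, and $\lambda b^2\lesssim n^{-2/5}$.

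Let $Au=\lambda u$, and write $w=u-E'u=\sum_jt_j\varphi_j$ for the sum of the corrections. As in~\eqref{eq:drop}, $\Delta:=\|u\|_a^2-\|E'u\|_a^2=\sum_jt_j^2\|\varphi_j\|_a^2$. At each point, $\lesssim\tau\log n$ of the $\varphi_j$ are nonzero, so $\|w\|^2\lesssim\tau b^2\Delta\log n$. On the other hand, $\Delta\le2a(u,w)\le2\lambda\|u\|\|w\|$. Together, these bounds give $\Delta\lesssim\tau\lambda b^2\|u\|_a^2\log n$.
\end{proof}

\subsection{Laplacians in gauge fields}
We now consider functions $u\colon\Z^d\to\C^n$ that vanish outside a finite set $\Omega$ of $N$ points. Each edge $\{x,y\}$ carries an $n\times n$ matrix $W_{xy}=W_{yx}^*$ of norm at most one. Each $x\in\Omega$ carries a Hermitian matrix $M_x\ge0$. Let $A$ be the matrix of the form
\begin{align}\label{eq:gauge}
  \|u\|_a^2=e(u)+\langle Mu,u\rangle,\qquad
  e(u)=\sum_{\{x,y\}}\big(|u(x)|^2+|u(y)|^2-2\operatorname{Re}\langle u(x),W_{xy}u(y)\rangle\big).
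\end{align}
For unitary $W_{xy}$, this is the gauge Laplacian with a potential. We have $\|\nabla|u|\|^2\le e(u)\le4d\|u\|^2$, so $A$ is positive definite.

We allow contractions and matrix potentials because the class of operators must be closed under coarsening, as stressed by Sokal~\cite{Sok93}. The method below combines our damping with interpolation by parallel transport~\cite{Bra92} and with the polynomially accelerated cycle of~\cite{AV89}; see also~\cite{NN12}. We count $O(n^3)$ operations for a singular value decomposition.

\begin{theorem}\label{thm:gauge}
For $d\ge2$ and every form~\eqref{eq:gauge}, there is a Hermitian multigrid operator $Z$ with $\|I-ZA\|_a\le\frac12$. It is set up in $O(n^3N)$ and applied in $O(n^2N)$ operations, with constants that depend only on $d$.
\end{theorem}
\begin{proof}
Let $W_{xy}=X\Sigma Y^*$ be a singular value decomposition, and set $U_{xy}=XY^*$ and $U_{yx}=U_{xy}^*$. For $0\le\sigma\le1$ and $s,t\in\C$, we have $|s|^2+|t|^2-2\sigma\operatorname{Re}s\bar t\ge\frac12|s-t|^2$. Hence each term of $e(u)$ is at least $\frac12|u(x)-U_{xy}u(y)|^2$.

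Partition $\Z^d$ into cubic blocks of $K^d$ points, and let $\Omega'$ be the set of blocks contained in $\Omega$. Then $\#\Omega'\le K^{-d}N$. Choose a root in each block, and choose it outside $\Omega$ if the block is not in $\Omega'$. Join each node $x$ to its root by a shortest path, so that these paths form a tree. Let $T_x$ be the product of the matrices $U$ along the path.

For $v\colon\Omega'\to\C^n$, define $(Tv)(x)=T_xv(\mathcal B)$ if $x\in\mathcal B\in\Omega'$, and $(Tv)(x)=0$ otherwise. If $v$ consists of the values of $u$ at the roots, summing along paths of length at most $dK$ gives
\begin{align}\label{eq:blockpoincare}
  \|u-Tv\|^2\le2dK^{d+1}e(u).
\end{align}

Let $D=(I+M)^{-1}$, and define the coarse matrix $A'$ by
\begin{align*}
  \langle A'v,v\rangle=K^{1-d}\big(e(Tv)+\langle(I-D)Tv,Tv\rangle\big).
\end{align*}
This form is again of type~\eqref{eq:gauge}, on the lattice of blocks. Indeed, two adjacent blocks are joined by $K^{d-1}$ edges, and the coarse link is the mean of the contractions $T_x^*W_{xy}T_y$ over these edges. All remaining terms contribute positive semidefinite matrices on single blocks.

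Consider $B=D+K^{1-d}DT(A')^{-1}T^*D$, where the second term is absent if $\Omega'$ is empty. The variational formula for the inverse of a sum, followed by~\eqref{eq:square}, gives
\begin{align*}
  \langle B^{-1}u,u\rangle&=\min_v\big(\langle D^{-1}(u-DTv),u-DTv\rangle+K^{d-1}\langle A'v,v\rangle\big)\\
  &=\langle Mu,u\rangle+\min_v\big(\|u-Tv\|^2+e(Tv)\big).
\end{align*}
The triangle inequality for $e^{1/2}$, the bound $e(w)\le4d\|w\|^2$ and~\eqref{eq:blockpoincare} show that
\begin{align*}
  \|u\|_a^2\lesssim\langle B^{-1}u,u\rangle\lesssim K^{d+1}\|u\|_a^2 .
\end{align*}

By induction on $N$, the coarse operator $Z'$ satisfies $\frac12(A')^{-1}\le Z'\le\frac32(A')^{-1}$. We replace $(A')^{-1}$ by $Z'$ in $B$. The spectrum of the preconditioned matrix then lies in a known interval whose endpoints have ratio $k\lesssim K^{d+1}$. Let $Z$ consist of $\gamma=\lceil\sqrt k\rceil$ steps of the Chebyshev iteration for this interval. Then $\|I-ZA\|_a\le2\exp(-2\gamma/\sqrt k)<\frac12$.

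Since $\gamma\lesssim K^{(d+1)/2}$ and $d\ge2$, we can fix $K$, depending only on $d$, such that $\gamma\le K^d/2$. One application of $Z$ visits level $\ell$ at most $\gamma^\ell$ times, and each visit costs $\lesssim n^2K^{-d\ell}N$. The total is $O(n^2N)$. The setup costs $O(n^3)$ operations per node and level.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions \& future work}\label{sec:conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have shown that the diagonal damping~\eqref{eq:recursion} makes the Galerkin V-cycle for $-\Delta+c$ converge uniformly on all lattice domains and for all $c\ge0$, with unchanged stencils and linear cost. The same weights give a two-sided estimate of the algebraic error of any approximation. Without them, the convergence rate deteriorates polynomially in three dimensions.

We have not optimized the constants, and we report no numerical experiments. The analysis concerns Dirichlet conditions on uniform lattices. Neumann conditions on arbitrary sets lead to general graph Laplacians and are not covered. Theorem~\ref{thm:gauge} uses more than one coarse correction per level, and it excludes Dirac operators and the negative mass shifts that are common in lattice field theory. We do not know whether a V-cycle with fixed stencils can converge uniformly in all gauge fields.

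\begin{thebibliography}{ABDP81}

\bibitem[ABDP81]{ABDP81}
R.~E. Alcouffe, A.~Brandt, J.~E. Dendy, and J.~W. Painter.
The multi-grid method for the diffusion equation with strongly discontinuous coefficients.
\emph{SIAM J. Sci. Statist. Comput.}, 2:430--454, 1981.

\bibitem[AV89]{AV89}
O.~Axelsson and P.~S. Vassilevski.
Algebraic multilevel preconditioning methods. I.
\emph{Numer. Math.}, 56:157--177, 1989.

\bibitem[BH83]{BH83}
D.~Braess and W.~Hackbusch.
A new convergence proof for the multigrid method including the V-cycle.
\emph{SIAM J. Numer. Anal.}, 20:967--975, 1983.

\bibitem[BLP97]{BLP97}
J.~H. Bramble, R.~D. Lazarov, and J.~E. Pasciak.
A least-squares approach based on a discrete minus one inner product for first order systems.
\emph{Math. Comp.}, 66:935--955, 1997.

\bibitem[BP93]{BP93}
J.~H. Bramble and J.~E. Pasciak.
New estimates for multilevel algorithms including the V-cycle.
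\emph{Math. Comp.}, 60:447--471, 1993.

\bibitem[BPX90]{BPX90}
J.~H. Bramble, J.~E. Pasciak, and J.~Xu.
Parallel multilevel preconditioners.
\emph{Math. Comp.}, 55:1--22, 1990.

\bibitem[Bra92]{Bra92}
A.~Brandt.
Multigrid methods in lattice field computations.
arXiv:hep-lat/9204014, 1992.

\bibitem[CWB94]{CWB94}
K.~C. Chou, A.~S. Willsky, and A.~Benveniste.
Multiscale recursive estimation, data fusion, and regularization.
\emph{IEEE Trans. Automat. Control}, 39:464--478, 1994.

\bibitem[Dor85]{Dor85}
J.~R. Dorronsoro.
A characterization of potential spaces.
\emph{Proc. Amer. Math. Soc.}, 95:21--31, 1985.

\bibitem[FR25]{FR25}
T.~F\"uhrer and S.~Rojas.
A posteriori analysis of neural network approximations of partial differential equations.
arXiv:2507.06017, 2025.

\bibitem[FS01]{FS01}
N.~Fraub\"ose and S.~A. Sauter.
Composite finite elements and multi-grid. Part I: Convergence theory in 1-d.
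Preprint, Universit\"at Z\"urich, 2001.

\bibitem[GK09]{GK09}
C.~Gr\"aser and R.~Kornhuber.
Multigrid methods for obstacle problems.
\emph{J. Comput. Math.}, 27:1--44, 2009.

\bibitem[Gri94]{Gri94}
M.~Griebel.
Multilevel algorithms considered as iterative methods on semidefinite systems.
\emph{SIAM J. Sci. Comput.}, 15:547--565, 1994.

\bibitem[GT11]{GT11}
T.~Guillet and R.~Teyssier.
A simple multigrid scheme for solving the Poisson equation with arbitrary domain boundaries.
\emph{J. Comput. Phys.}, 230:4756--4771, 2011.

\bibitem[GWX16]{GWX16}
L.~Grasedyck, L.~Wang, and J.~Xu.
A nearly optimal multigrid method for general unstructured grids.
\emph{Numer. Math.}, 134:637--666, 2016.

\bibitem[HS97]{HS97}
W.~Hackbusch and S.~A. Sauter.
Composite finite elements for the approximation of PDEs on domains with complicated micro-structures.
\emph{Numer. Math.}, 75:447--472, 1997.

\bibitem[Kal94]{Kal94}
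T.~Kalkreuter.
Multigrid methods for propagators in lattice gauge theories.
arXiv:hep-lat/9409008, 1994.

\bibitem[KLP$^+$16]{KLP16}
R.~Kyng, Y.~T. Lee, R.~Peng, S.~Sachdeva, and D.~A. Spielman.
Sparsified Cholesky and multigrid solvers for connection Laplacians.
In \emph{Proc. STOC}, 2016. arXiv:1512.01892.

\bibitem[KM07]{KM07}
I.~Koutis and G.~L. Miller.
A linear work, $O(n^{1/6})$ time, parallel algorithm for solving planar Laplacians.
In \emph{Proc. SODA}, 2007.

\bibitem[Kor94]{Kor94}
R.~Kornhuber.
Monotone multigrid methods for elliptic variational inequalities I.
\emph{Numer. Math.}, 69:167--184, 1994.

\bibitem[KXZ16]{KXZ16}
T.~V. Kolev, J.~Xu, and Y.~Zhu.
Multilevel preconditioners for reaction-diffusion problems with discontinuous coefficients.
\emph{J. Sci. Comput.}, 67:324--350, 2016.

\bibitem[KY94]{KY94}
R.~Kornhuber and H.~Yserentant.
Multilevel methods for elliptic problems on domains not resolved by the coarse grid.
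\emph{Contemp. Math.}, 180:49--60, 1994.

\bibitem[LP16]{LP16}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem[Maz11]{Maz11}
V.~Maz'ya.
\emph{Sobolev Spaces}.
Springer, second edition, 2011.

\bibitem[NN12]{NN12}
A.~Napov and Y.~Notay.
An algebraic multigrid method with guaranteed convergence rate.
\emph{SIAM J. Sci. Comput.}, 34:A1079--A1109, 2012.

\bibitem[NTV01]{NTV01}
F.~Nazarov, S.~Treil, and A.~Volberg.
Bellman function in stochastic control and harmonic analysis.
\emph{Oper. Theory Adv. Appl.}, 129:393--423, 2001.

\bibitem[OR00]{OR00}
M.~A. Olshanskii and A.~Reusken.
On the convergence of a multigrid method for linear reaction-diffusion problems.
\emph{Computing}, 65:193--202, 2000.

\bibitem[Osw97]{Osw97}
P.~Oswald.
Multilevel solvers for elliptic problems on domains.
In \emph{Multiscale Wavelet Methods for Partial Differential Equations}. Academic Press, 1997.

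\bibitem[Owh17]{Owh17}
H.~Owhadi.
Multigrid with rough coefficients and multiresolution operator decomposition from hierarchical information games.
\emph{SIAM Rev.}, 59:99--149, 2017.

\bibitem[Sok93]{Sok93}
A.~D. Sokal.
Some comments on multigrid methods for computing propagators.
arXiv:hep-lat/9307020, 1993.

\bibitem[ST14]{ST14}
D.~A. Spielman and S.-H. Teng.
Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems.
\emph{SIAM J. Matrix Anal. Appl.}, 35:835--885, 2014.

\bibitem[VBM01]{VBM01}
P.~Van\v{e}k, M.~Brezina, and J.~Mandel.
Convergence of algebraic multigrid based on smoothed aggregation.
\emph{Numer. Math.}, 88:559--579, 2001.

\bibitem[Xu92]{Xu92}
J.~Xu.
Iterative methods by space decomposition and subspace correction.
\emph{SIAM Rev.}, 34:581--613, 1992.

\bibitem[XZ02]{XZ02}
J.~Xu and L.~Zikatanov.
The method of alternating projections and the method of subspace corrections in Hilbert space.
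\emph{J. Amer. Math. Soc.}, 15:573--597, 2002.

\end{thebibliography}

\end{document}
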